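\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\ms}{\mathcal{S}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\mt}{\mathcal{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bS}{\mathbb S}

\title[Collision in a compressible fluid for every $\alpha<1$]{Collision of a $C^{1,\alpha}$ solid with its container in a 3D compressible viscous fluid for every $\alpha<1$}
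\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rigid body with lower tip $x_3=h+r^{1+\alpha}$ falls towards the flat bottom of a container filled with a viscous compressible fluid with pressure $\rho^\gamma$. For $\gamma>5$, every $\alpha\in(0,1)$ and every finite energy weak solution, we show that a body of large mass $m$ hits the bottom. The time and speed of impact are those of a free fall, up to errors of order $1/m$. Collision was previously known only for $\alpha<1/3$, whereas $\alpha<1$ is the whole range in which the incompressible drag is integrable. We also enlarge the known range for $3<\gamma\le5$, and for small $\alpha$ we replace the largeness of the mass by Archimedes' condition. The main tool is a solenoidal test function whose boundary layers adapt to the density.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^3$ be a bounded container filled with a viscous barotropic fluid, in which a homogeneous solid $\ms(t)$ of mass $m$ moves vertically under gravity. Let $h(t)$ be the height of its lower tip above the bottom, and let $\mf(t)=\Omega\setminus\overline{\ms(t)}$. The density $\rho$ and the velocity $\bu$ of the fluid obey
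\begin{equation}\label{system}
\begin{cases}
\del_t\rho+\div(\rho\bu)=0&\text{in }\mf(t),\\
\del_t(\rho\bu)+\div(\rho\bu\otimes\bu)-\div\bS(\bu)+\nabla\rho^\gamma=-g\rho\be_3&\text{in }\mf(t),\\
\bu=\dot h\be_3\ \text{ on }\del\ms(t),\qquad \bu=0\ \text{ on }\del\Omega,\\
m\ddot h=-\int_{\del\ms(t)}(\bS(\bu)-\rho^\gamma\mathbb I)\mathbf n\cdot\be_3\dd S-mg,\\
\rho(0)=\rho_0,\quad(\rho\bu)(0)=\mathbf q_0,\quad h(0)=h_0,\quad\dot h(0)=V_0.
\end{cases}
\end{equation}
Here $g>0$, the normal $\mathbf n$ points out of the fluid, and
\[
\bS(\bu)=\mu(\nabla\bu+\nabla^T\bu)+\lambda\div\bu\,\mathbb I,\qquad\mu>0,\quad2\mu+3\lambda\ge0 .
\]

For incompressible fluids it is well understood when the solid reaches the bottom. A disc or a ball with no-slip conditions never does \cite{H,HT}, while slip allows contact \cite{GVHW}. For a tip $x_3=h+r^{1+\alpha}$, G\'erard-Varet and Hillairet found the threshold $\alpha=1/2$ in two dimensions \cite{GVH1} and computed the Stokes drag in three dimensions \cite{GVH2}. This drag is bounded for $\alpha<1/3$ and of order $h^{-(3\alpha-1)/(1+\alpha)}$ for $\alpha>1/3$. It is thus integrable at $h=0$ exactly when $\alpha<1$.

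For compressible fluids, Jin, Ne\v casov\'a, Oschmann and Roy \cite[Theorem~1.3]{JNOR} proved that a heavy solid with small initial velocity collides if
\begin{equation}\label{old}
\gamma>3\qquad\text{and}\qquad\alpha<\min\Big\{\frac13,\frac{3(\gamma-3)}{4\gamma+3}\Big\}.
\end{equation}
They left larger values of $\alpha$ open. Their result was extended to non-Newtonian and heat conducting fluids in \cite{NO}; see also the survey \cite{O}. To our knowledge, \eqref{old} has remained the best range for system \eqref{system}. Contact between an elastic plate and a wall in a compressible fluid is studied in \cite{T}, again for $\gamma>3$.

In this paper we pass the value $1/3$ and, for $\gamma>5$, reach all $\alpha<1$. The obstacle identified in \cite[Section~3.3]{JNOR} is that the usual formula for the drag acquires an uncontrolled term containing $\div\bu$. We avoid this formula. We compare the solid with a free fall, along which an integrable upper bound for the drag is enough. The difficulty then lies in the convective term, since the density is controlled only in $L^\gamma$. We treat it with a test function that depends on the density.

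\subsection{Weak formulation and main results}

Let $0<\alpha<1$, and let $\Omega$ and $\ms_0$ be bounded domains of class $C^{1,\alpha}$. Put
\[
\ms_h=\ms_0+h\be_3,\qquad\mf_h=\Omega\setminus\overline{\ms_h},\qquad x'=(x_1,x_2),\qquad r=|x'|,\qquad\psi=h+r^{1+\alpha}.
\]
Thus $\ms_0$ is the position of contact and $\ms(t)=\ms_{h(t)}$. We work in the geometry of \cite{JNOR}: there are $\bar h,r_0,d_0>0$ such that the following holds for $0<h\le\bar h$.
\begin{enumerate}[({A}1)]
\item $\overline{\ms_h}\subset\Omega$.
\item The gap $\mg_h=\{r<2r_0,\ 0<x_3<\psi\}$ lies in $\mf_h$. Its lower boundary lies in $\del\Omega$, and its upper boundary lies in $\del\ms_h$.
\item The distance from $\ms_h$ to $\del\Omega\setminus\{r<r_0,\ x_3=0\}$ is at least $d_0$.
\end{enumerate}
Inside the solid we set $\rho=m/|\ms_0|$, $\bu=\dot h\be_3$ and $\mathbf q_0=\rho V_0\be_3$. Outside $\Omega$ these functions are zero. We assume that $\rho_0\ge0$, that $\mathbf q_0=0$ where $\rho_0=0$, and that
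\begin{equation}\label{data}
\int_{\mf(0)}\Big(\frac{|\mathbf q_0|^2}{2\rho_0}+\frac{\rho_0^\gamma}{\gamma-1}\Big)\dd x\le E_0,\qquad|V_0|\le v_0,
\end{equation}
for given numbers $E_0,v_0$. The mass of the fluid is denoted by $M$.

\begin{Definition}\label{def}
A triplet $(\rho,\bu,h)$ with $0<h\le\bar h$ is a \emph{finite energy weak solution} of \eqref{system} on $[0,T_*)$ if:
\begin{itemize}
\item for every $T<T_*$,
\[
0\le\rho\in L^\infty(0,T;L^\gamma(\Omega))\cap C([0,T];L^1(\Omega)),\quad\bu\in L^2(0,T;W^{1,2}_0(\Omega)),\quad h\in W^{1,\infty}(0,T);
\]
\item $\rho(0)=\rho_0$, $h(0)=h_0$, and the continuity equation holds in $\mathcal D'((0,T_*)\times\mathbb R^3)$;
\item for every $\phi\in C_c^\infty([0,T_*)\times\Omega)$ that is of the form $f(t)\be_3$ near the solid,
\begin{equation}\label{weak}
\int_0^{T_*}\!\!\int_\Omega\big[\rho\bu\cdot\del_t\phi+\rho\bu\otimes\bu:\nabla\phi+\rho^\gamma\div\phi-\bS(\bu):\nabla\phi-g\rho\phi_3\big]\dd x\dd t=-\int_\Omega\mathbf q_0\cdot\phi(0)\dd x;
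\end{equation}
\item for a.e.\ $t$,
\begin{equation}\label{EI}
\int_\Omega\Big(\frac{\rho|\bu|^2}2+\frac{\rho^\gamma}{\gamma-1}\Big)(t)+\int_0^t\!\!\int_\Omega\bS(\bu):\nabla\bu\le\int_\Omega\Big(\frac{|\mathbf q_0|^2}{2\rho_0}+\frac{\rho_0^\gamma}{\gamma-1}\Big)-g\int_0^t\!\!\int_\Omega\rho u_3 .
\end{equation}
\end{itemize}
We always take the solution up to the first contact: either $T_*=\infty$, or $h(t)\to0$ as $t\to T_*$.
\end{Definition}

This is the notion of \cite[Definition~1.1]{JNOR}, except that we need neither the renormalized continuity equation nor horizontal test functions on the solid. As in that paper, the vertical motion is an assumption. For the existence theory we refer to \cite{F} and \cite[Theorem~1.2]{JNOR}.

For $\gamma>3$ define
\[
\alpha_1(\gamma)=\min\Big\{1,\frac{9\gamma^2-28\gamma+15}{6\gamma^2-11\gamma+3}\Big\},\qquad
\alpha_2(\gamma)=\min\Big\{\frac13,\frac{6\gamma^2-20\gamma+12}{9\gamma^2-19\gamma+6}\Big\}.
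\]
Then $\alpha_1>1/2$ and $\alpha_2>1/5$. Moreover, $\alpha_1=1$ for $\gamma\ge5$ and $\alpha_2=1/3$ for $\gamma\ge11/3$. The free fall is given by
\[
V(t)=V_0-gt,\qquad H(t)=h_0+V_0t-\tfrac12gt^2,
\]
and $T_0$ denotes the positive zero of $H$. In what follows, constants may always depend on the geometry and on $\alpha,\gamma,\mu,\lambda,g$.

\begin{Theorem}\label{thm1}
Assume {\rm(A1)--(A3)}, \eqref{data}, and one of the following:
\begin{enumerate}[\rm(i)]
\item $\gamma>5$ and $0<\alpha<1$;
\item $\gamma>3$, $0<\alpha<\alpha_1(\gamma)$, $V_0\le0$, and $h_0$ is below a positive constant depending on $E_0$ and $v_0$.
\end{enumerate}
Then there are $m_0$ and $C$, depending on $E_0,v_0,h_0$, such that for $m\ge m_0$ every finite energy weak solution collides in finite time, and
\begin{equation}\label{freefall}
|T_*-T_0|+\sup_{0\le t<T_*}|\dot h(t)-V(t)|\le\frac Cm .
\end{equation}
The energy of the fluid and its total dissipation up to time $T_*$ are at most $C$.
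\end{Theorem}

For smaller $\alpha$ no condition on the height is needed, and the solid only has to be heavier than the fluid it displaces. To state this, let
\[
\bar\rho_h(x)=\Big(c_h-\frac{\gamma-1}\gamma gx_3\Big)^{1/(\gamma-1)},\qquad\int_{\mf_h}\bar\rho_h\dd x=M.
\]
We say that \emph{the fluid at rest fills the container} if, for every $h\in[0,\bar h]$, the set $\mf_h$ is connected and the mass condition can be met with $c_h>\frac{\gamma-1}\gamma g\sup_\Omega x_3$. The second requirement holds once $M$ exceeds a constant depending only on $\Omega,\gamma,g$.

\begin{Theorem}\label{thm2}
Assume {\rm(A1)--(A3)} and \eqref{data}, and let $\gamma>3$ and $0<\alpha<\alpha_2(\gamma)$. Every finite energy weak solution collides in finite time in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $m$ exceeds a constant depending on $E_0$ and $v_0$;
\item the fluid at rest fills the container, and $m>\int_{\ms_h}\bar\rho_h\dd x$ for all $h\in[0,\bar h]$.
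\end{enumerate}
\end{Theorem}

\begin{Remark}
The upper bounds for $\alpha$ compare as follows.
\[
\begin{array}{l|cccc}
&\gamma\searrow3&\gamma=4&\gamma=5&\gamma\ge6\\\hline
\text{condition \eqref{old}}&0&3/19&6/23&1/3\\
\text{Theorem \ref{thm2}}&1/5&1/3&1/3&1/3\\
\text{Theorem \ref{thm1}}&1/2&47/55&1&1
\end{array}
\]
For $\gamma<11/3$ the bound in \eqref{old} is less than $1/5$. Hence Theorem~\ref{thm2}(a) alone contains the collision theorem of \cite{JNOR}. Neither of our theorems requires a small initial velocity.
\end{Remark}

\begin{Remark}
In case {\rm(b)} the initial energy is arbitrary. The mass condition cannot be dropped: if $m=\int_{\ms_h}\bar\rho_h$ for some $h>0$, then $(\bar\rho_h,0,h)$ is a stationary solution.
\end{Remark}

\begin{Remark}
We do not obtain all $\alpha<1$ for all $\gamma>3/2$. The cases $\gamma\le3$ and $\alpha=1$ remain open, as does part of the range $3<\gamma\le5$; see Section~\ref{sec:disc}.
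\end{Remark}

\noindent\textbf{Organization of the paper.} Section~\ref{sec2} contains the energy estimates. In Section~\ref{sec3} we construct the test function and prove Theorem~\ref{thm1}. Theorem~\ref{thm2} is proved in Section~\ref{sec4}.

\section{A priori bounds and energy estimates}\label{sec2}

From now on $\gamma>3$. We write $a\lesssim b$ for $a\le Cb$, where $C$ is independent of $m$, of the solution and of the time. We abbreviate $\mf=\mf(t)$ and $\mg=\mg_{h(t)}$, and norms of $\rho$ are taken over $\mf$. Set
\[
K=\frac12\int_\mf\rho|\bu|^2\dd x,\qquad D=\int_\Omega|\nabla\bu|^2\dd x,\qquad E(t)=K(t)+\frac{\|\rho(t)\|_\gamma^\gamma}{\gamma-1}+\mu\int_0^tD .
\]
Since $\mu+\lambda\ge0$, we have $\int_\Omega\bS(\bu):\nabla\bu\ge\mu D$. By the continuity equation, $M$ is conserved and the last term in \eqref{EI} equals $g\int_\Omega(\rho_0-\rho(t))x_3$. With $E_1=E_0+gM\operatorname{diam}\Omega$, which is bounded in terms of $E_0$, we obtain
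\begin{equation}\label{energy}
E(t)+\frac m2\dot h^2+mgh\le E_1+\frac m2V_0^2+mgh_0\qquad\text{for a.e. }t.
\end{equation}

\begin{Remark}
The estimate in \cite[Proposition~2.1]{JNOR}, in the version available to us, omits the work $mg(h_0-h)$ of gravity on the solid. By \eqref{freefall} this term cannot be omitted, and we do not use that estimate.
\end{Remark}

Inequality \eqref{energy} bounds $E$ only by a multiple of $m$. To do better we measure the solid against the free fall, in the spirit of the relative energy method \cite{FJN}. Put
\[
J=m(\dot h-V),\qquad Y(t)=E_1-V(t)J(t)-g\int_0^tJ .
\]
A field $\bw$ is called \emph{admissible} on $[s,\tau]\subset[0,T_*)$ if it is Lipschitz on $[s,\tau]\times\Omega$, vanishes near $\del\Omega$, and equals $\be_3$ near the solid, uniformly in time. For such a field let $D_t\bw=\del_t\bw+(\bu\cdot\nabla)\bw$ and
\[
I=\int_\mf\rho\bu\cdot\bw\dd x,\qquad R=\int_\mf\big[\rho\bu\cdot D_t\bw+\rho^\gamma\div\bw-\bS(\bu):\nabla\bw-g\rho w_3\big]\dd x .
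\]

\begin{Proposition}\label{prop:Y}
After a change on a null set, $J$ is continuous and $J(0)=0$. In particular $h\in C^1$ and $Y$ is continuous. We have
\begin{equation}\label{EY}
E+\frac{J^2}{2m}\le Y\qquad\text{a.e. in }(0,T_*),
\end{equation}
and for every admissible field, in the sense of distributions,
\begin{equation}\label{ode}
\frac{\mathrm d}{\mathrm dt}(J+I)=R,\qquad\frac{\mathrm d}{\mathrm dt}(Y-VI)=gI-VR .
\end{equation}
\end{Proposition}

\begin{proof}
Insert $\dot h=V+J/m$ and $h=H+m^{-1}\int_0^tJ$ in \eqref{energy}. Since $\frac12V^2+gH$ is constant, this gives \eqref{EY}.

The functions multiplying $\phi$ and its derivatives in \eqref{weak} are integrable. By mollification we may therefore take $\phi=f(t)\bw$. This gives the first identity in \eqref{ode}, and if $s=0$ it also gives the initial value $\int_{\mf(0)}\mathbf q_0\cdot\bw(0)$ of $J+I$. The second identity follows from the first, because $Y-VI=E_1-V(J+I)-g\int_0^tJ$.

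Finally, take $\bw=\eta(x-h(t)\be_3)\be_3$, where $0\le\eta\le1$ is a smooth cut-off equal to one near $\overline{\ms_0}$. As the support of $\eta$ shrinks to $\overline{\ms_0}$, the quantity
\begin{equation}\label{Ibound}
|I|\le(2K)^{1/2}\|\rho\|_\gamma^{1/2}\|\bw\|_{L^{2\gamma/(\gamma-1)}(\mf)}
\end{equation}
tends to zero uniformly in time, by \eqref{energy}. So $J$ is a locally uniform limit of the continuous functions $J+I$, whose initial values tend to zero.
\end{proof}

Away from the bottom, $Y$ is bounded independently of $m$. Note that $T_0$ and $\sup_{[0,T_0+1]}|V|$ are bounded in terms of $v_0$.

\begin{Lemma}\label{lem:far}
Let $m\ge1$, and suppose that $h\ge\underline h>0$ on $[0,\tau]$, where $\tau\le T_0+1$. Then
\[
Y(t)\le C_0e^{C_1t}\quad\text{and}\quad|J(t)|\le C_2\qquad\text{on }[0,\tau].
\]
The constants depend on $E_0$ and $v_0$. Only $C_1$ and $C_2$ depend on $\underline h$.
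\end{Lemma}

\begin{proof}
Use $\bw=\eta(x-h\be_3)\be_3$ as above, with $\eta$ depending only on $\underline h$. Then $|I|\le(2MK)^{1/2}$, so $|VI|\le K/2+C$ with $C$ independent of $\underline h$. By \eqref{EY} we have $|\dot h|\le|V|+\sqrt{2Y}$, and hence $|R|\le C(\underline h)(1+Y+\sqrt D)$. Integrating the second identity in \eqref{ode} gives
\[
Y(t)\le C+\frac12\Big(K(t)+\mu\int_0^tD\Big)+C(\underline h)\int_0^t(1+Y).
\]
The middle term is at most $Y(t)/2$. Gronwall's lemma bounds $Y$, and then the first identity in \eqref{ode} bounds $J$.
\end{proof}

In the gap we use the vertical distances to the two walls and the velocities relative to them:
\[
z^-=x_3,\qquad z^+=\psi-x_3,\qquad\bv^-=\bu,\qquad\bv^+=\bu-\dot h\be_3 .
\]
Hardy's inequality on vertical segments and Sobolev's inequality give
\begin{equation}\label{hardy}
\int_\mg\frac{|\bv^\pm|^2}{(z^\pm)^2}\dd x\le4D,\qquad\|\bu/\psi\|_{L^2(\mg)}+\|\bu\|_{L^6(\Omega)}+|\dot h|\lesssim\sqrt D .
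\end{equation}
Writing $|\bu|^2/\psi=|\bu|^{3/\gamma}|\bu/\psi|^{2-3/\gamma}\psi^{1-3/\gamma}$ and using H\"older's inequality, we deduce
\begin{equation}\label{vertical}
\int_{\mg\cap\{\psi\le a\}}\frac{\rho|\bu|^2}\psi\dd x\lesssim a^{1-3/\gamma}\|\rho\|_\gamma D\qquad\text{for every }a>0 .
\end{equation}

\section{Construction of the test function}\label{sec3}

As in \cite{H,GVH1,GVH2,JNOR}, the test function is the curl of a vector potential. Those papers use a Poiseuille profile, which is sheared across the whole gap. We start instead from a plug flow, which slips along the walls, and restore the no-slip condition by cutting off its potential in thin layers. This device goes back to Hopf \cite{Hopf}, and it underlies the dissipation bounds of Doering and Constantin \cite{DC}.

A thin layer makes the convective term small, but it increases the viscous term. We therefore make the layer thin only at those places and times at which the fluid is dense. This is decided by local masses, whose time derivatives are known from the continuity equation.

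\subsection{Test function}

Put $q=2\gamma/(\gamma-2)$. For $\eps\in(0,1]$ and $N\ge1$ let
\[
h_c(N)=(\eps^\gamma/N)^{1/(\gamma-3)} .
\]

\begin{Proposition}\label{prop:w}
Let $0<\alpha<\alpha_1(\gamma)$. There are $\theta\in[2/3,1)$ and $\beta\in[0,1)$, with $\beta=0$ if $\alpha<\alpha_2(\gamma)$, for which the following holds. Let $\eps\in(0,1]$ and $N\ge1$, and suppose that $E\le N$ a.e.\ on $[s,\tau]\subset[0,T_*)$. Then there is an admissible field $\bw$ on $[s,\tau]$ with $\div\bw=0$ such that, for a.e.\ $t$,
\begin{gather}
\|\bw\|_{L^q(\Omega)}\le C,\qquad\|\nabla\bw\|_{L^2(\Omega)}^2\le C_\eps N^\theta h^{-\beta},\label{w1}\\
\Big|\int_\mf\rho\bu\cdot D_t\bw\dd x\Big|\le C\eps D+\Big(\frac2{\max\{h,h_c(N)\}}+\frac C{h^{1/(1+\alpha)}}\Big)K+C_\eps N^\theta h^{-\beta}\dot h^2,\label{w2}\\
\Big|\int_\mf\rho\bu\cdot D_t\bw\dd x\Big|\le C_\eps N\big(D+h^{-\beta}\dot h^2\big).\label{w3}
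\end{gather}
The constants do not depend on $N$, $m$, the interval or the solution, and $C$ does not depend on $\eps$.
\end{Proposition}

\begin{proof}
Since $\rho$ is continuous in $L^1$, the bound $\|\rho\|_\gamma^\gamma\lesssim N$ holds for all $t\in[s,\tau]$.

\emph{Step 1: exponents and scales.} Set
\[
\sigma=\frac\gamma{3(\gamma-1)}\in\Big(\frac13,\frac12\Big),\qquad\kappa=\frac1{1-\sigma}=\frac{3(\gamma-1)}{2\gamma-3}<2,\qquad\nu=\kappa(\gamma-3),\qquad\theta_0=\frac\kappa{2+\nu}<1,
\]
and
\[
d_*=\frac{2+\alpha\gamma\kappa}{2+\nu}=\frac{4\gamma-6+3\alpha\gamma(\gamma-1)}{3\gamma^2-8\gamma+3}.
\]
The condition $\alpha<\alpha_1$ is equivalent to $\max\{1+\alpha,d_*\}<3-\alpha$. The condition $\alpha<\alpha_2$ is equivalent to $\max\{1+\alpha,d_*\}<2-2\alpha$. Fix $d\ne2-2\alpha$ with
\[
\max\{1+\alpha,d_*\}\le d<3-\alpha,
\]
taking $d<2-2\alpha$ if $\alpha<\alpha_2$. Let
\[
\beta=\frac{\max\{0,d+2\alpha-2\}}{1+\alpha},\qquad\theta=\max\Big\{\theta_0,\frac23\Big\}.
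\]
In the gap define
\[
\ell=\psi^{1/(1+\alpha)},\qquad U=\ell/\psi=\ell^{-\alpha},\qquad\delta=c_0N^{-\theta_0}\ell^d,
\]
where $c_0>0$ is a small constant independent of $\eps$ and $N$. Then
\[
\max\{r,h^{1/(1+\alpha)}\}\le\ell\lesssim1,\qquad1+r/\psi\lesssim U,\qquad\delta\lesssim c_0\psi .
\]
We also have $\alpha<3(\gamma-2)/(\gamma+2)$. Indeed, with $y=\gamma-3$,
\[
3(\gamma-2)(6\gamma^2-11\gamma+3)-(\gamma+2)(9\gamma^2-28\gamma+15)=9y^3+22y^2+5y+12>0 .
\]
This means $\alpha q<3+\alpha$, and therefore
\begin{equation}\label{Uq}
\|U\|_{L^q(\mg)}^q\lesssim\int_0^{2r_0}\ell^{1+\alpha-\alpha q}\,r\dd r\lesssim1 .
\end{equation}

\emph{Step 2: the plug flow.} Let $\mathbf A=\frac12(-x_2,x_1,0)$, so that $\curl(F\mathbf A)=F\be_3+\nabla F\times\mathbf A$ for any scalar $F$. Let $\chi_0(r)$ be a smooth cut-off, equal to $1$ for $r\le r_0$ and to $0$ for $r\ge3r_0/2$. Let $\eta$ be a smooth cut-off, equal to $1$ within distance $d_0/4$ of $\ms_0$ and to $0$ beyond distance $d_0/2$. Write $\eta_h=\eta(\cdot-h\be_3)$ and define
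\[
\Xi^0=\chi_0\frac{x_3}\psi+(1-\chi_0)\eta_h\ \text{ in }\mg,\qquad\Xi^0=\eta_h\ \text{ in }\Omega\setminus\mg .
\]
In the fluid put $\bw^0=\curl(\Xi^0\mathbf A)$. Outside $\mg\cap\{r<r_0\}$ this field is bounded together with $\nabla\bw^0$ and $\del_h\bw^0$. In $\mg\cap\{r<r_0\}$, in cylindrical coordinates,
\[
\bw^0=-\frac r{2\psi}\be_r+\frac{x_3}\psi\Big(1-\frac\varpi2\Big)\be_3,\qquad\varpi=\frac{r\del_r\psi}\psi\in[0,2].
\]
The diagonal entries of $\nabla\bw^0$ are $(\varpi-1)/(2\psi)$, $-1/(2\psi)$ and $(2-\varpi)/(2\psi)$. Each has modulus at most $1/\psi$. The only other nonzero entry is $\del_rw^0_3=O(r^\alpha/\psi)=O(1/\ell)$. Hence
\begin{gather}
|\bw^0|\lesssim U,\qquad|\nabla\bw^0|\lesssim1/\psi,\qquad|\del_h\bw^0|\lesssim U/\psi\qquad\text{in }\mg,\label{plug1}\\
|\bu\otimes\bu:\nabla\bw^0|\le\big(\mathbf 1_\mg/\psi+Ch^{-1/(1+\alpha)}\big)|\bu|^2\qquad\text{in }\mf.\label{plug2}
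\end{gather}
Moreover, $\int_\mf|\nabla\bw^0|^2\lesssim1+\int_0^{2r_0}r^{-\alpha}\dd r\lesssim1$.

\emph{Step 3: cells.} We treat both walls in the same way and write $z=z^\pm$, $\bv=\bv^\pm$. The change of variables $x\mapsto(x',z)$ preserves volume and is uniformly bi-Lipschitz. The coordinates $(x',z)$ are annihilated by $\del_t^-=\del_t$ and $\del_t^+=\del_t+\dot h\del_3$, respectively, and
\begin{equation}\label{frame}
D_t=\del_t^\pm+\bv\cdot\nabla .
\end{equation}
For $\delta_Q\in2^{\mathbb Z}$ and $x'_Q\in\delta_Q\mathbb Z^2$ consider the cell and the enlarged cell
\[
Q=\{|x'-x'_Q|_\infty\le\delta_Q,\ \delta_Q/2\le z\le2\delta_Q\},\qquad Q^*=\{|x'-x'_Q|_\infty\le2\delta_Q,\ \delta_Q/4\le z\le4\delta_Q\}.
\]
The sets $Q^*$ have bounded overlap. Each cell meets a bounded number of cells, all of comparable size. Choose a smooth partition of unity $(\varphi_Q)$ on $\{z>0\}$ with $\operatorname{supp}\varphi_Q\subset Q$. Choose also cut-offs $0\le\zeta_Q\le1$, equal to $1$ on $Q$ and supported in $Q^*$. In the coordinates $(x',z)$, both families are rescaled translates of fixed functions.

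The two layers are $\ml^\pm=\{r\le3r_0/2,\ 0<z^\pm\le2\delta\}$. We consider only cells that meet the corresponding layer. Such a cell has $\delta_Q\lesssim\delta\lesssim c_0\psi$. For small $c_0$ the following therefore holds:
\begin{itemize}
\item the layers are disjoint, and $Q^*\subset\mg\cap\{z<\psi/2\}$;
\item on $Q^*$, each of $\psi,U,\delta$ is comparable to its value at $x'_Q$;
\item $\eta_h=1$ on $\ml^+$, and $\eta_h=0$ on $\ml^-\cap\{r\ge r_0\}$ by (A3).
\end{itemize}

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. With $U_Q=U(x'_Q)$, define
\[
M_Q(t)=\int\rho\,\zeta_Q^6\dd x,\qquad M_Q^*(t)=\Big(\frac{\eps\,\delta_Q}{U_QN^{\sigma/\gamma}}\Big)^\kappa,\qquad b_Q(t)=\chi\Big(\frac{M_Q}{M_Q^*}\Big).
\]
Call $Q$ \emph{light} if $b_Q\ne0$, and \emph{dense} if $b_Q\ne1$. A cell can be both.

A light cell has $M_Q\le2M_Q^*$. We interpolate between $L^1$ and $L^\gamma$, using $\zeta_Q^5\le\zeta_Q^{6(1-\sigma/2)}$, and obtain
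\begin{equation}\label{light}
\|\rho\|_{L^{3/2}(Q)}\le M_Q^{1-\sigma}\|\rho\|_\gamma^\sigma\lesssim\frac{\eps\delta_Q}{U_Q},\qquad
\|\rho\zeta_Q^5\|_{6/5}^2\le M_Q^{2-\sigma}\|\rho\|_\gamma^\sigma\lesssim\frac{\eps\delta_Q}{U_Q}M_Q^* .
\end{equation}
A dense cell has $(M_Q^*)^\gamma<M_Q^\gamma\lesssim\delta_Q^{3\gamma-3}\int_{Q^*}\rho^\gamma$. Since $3\gamma-3-\gamma\kappa=\nu$ and $\sigma\kappa=\kappa-1$, this says that
\begin{equation}\label{dense}
1\le C_\eps N^{\kappa-1}U_Q^{\gamma\kappa}\delta_Q^\nu\int_{Q^*}\rho^\gamma\dd x .
\end{equation}
By the continuity equation and \eqref{frame}, $\dot M_Q=\int\rho\,\bv\cdot\nabla\zeta_Q^6$. Also $|\dot M_Q^*|\lesssim M_Q^*|\dot h|/\psi$. So $b_Q$ is Lipschitz, and
\begin{equation}\label{bdot}
|\dot b_Q|\lesssim\frac{\|\rho\zeta_Q^5\|_{6/5}\|\bv\|_{L^6(Q^*)}}{\delta_QM_Q^*}+\frac{|\dot h|}\psi .
\end{equation}
Furthermore, $\dot b_Q=0$ unless $Q$ is both light and dense.

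\emph{Step 4: definition of $\bw$.} For a cell attached to either wall let
\[
F_Q=\chi_0\,\frac z\psi\,\chi\Big(\frac z\delta\Big)\varphi_Q,\qquad\mathbf W_Q=\curl(F_Q\mathbf A).
\]
Let $\sum^+$ and $\sum^-$ denote sums over the cells of the upper and of the lower wall. Define
\[
\Xi=\Xi^0+{\sum}^+b_QF_Q-{\sum}^-b_QF_Q,\qquad\bw=\curl(\Xi\mathbf A).
\]
We have $|\nabla\psi|+r|\nabla^2\psi|\lesssim1$, and the same holds for $z$. Hence $|F_Q|\lesssim z/\psi$, $|\nabla F_Q|\lesssim1/\psi$ and $r|\nabla^2F_Q|\lesssim(1+r/z)/\psi$. The derivative $\del_t^\pm$ acts on $F_Q$ only through $\psi$ and $\delta$, and it costs a factor $|\dot h|/\psi$. Thus $\mathbf W_Q$ vanishes outside $Q\cap\ml^\pm$, and
\begin{equation}\label{WQ}
|\mathbf W_Q|\lesssim U,\qquad|\nabla\mathbf W_Q|\lesssim U/z,\qquad|\del_t^\pm\mathbf W_Q|\lesssim|\dot h|U/\psi .
\end{equation}
Together with \eqref{Uq} and \eqref{plug1}, this proves the first bound in \eqref{w1}.

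Consider a point of $\ml^\pm$ where $z<\delta$ and which lies in no dense cell. Near this point $\sum^\pm b_QF_Q=\chi_0z/\psi$. Hence $\Xi=0$ there for the lower wall, and $\Xi=1$ for the upper wall. Now $h$ has a positive minimum on $[s,\tau]$, and $\nu>0$. By \eqref{dense}, all cells below a fixed size are not dense at any time of this interval. It follows that $\Xi=0$ near $\del\Omega$ and $\Xi=1$ near the solid, and that only finitely many $b_Q$ differ from $1$. So $\bw$ is admissible and solenoidal.

\emph{Step 5: the viscous term.} Call a cell \emph{active} if it meets $\{z\ge\delta\}$ or meets a dense cell, possibly itself. Let $\mt^\pm$ be the part of $\ml^\pm$ covered by cells that are both active and light. At almost every point of the fluid outside $\mt^+\cup\mt^-$, the derivatives $(\del_t\bw,\nabla\bw)$ either coincide with those of $\bw^0$ or vanish. This is clear outside the layers and at points that lie in no light cell. Any other such point lies in a cell that is not active. Then $z<\delta$ and no dense cell contains the point, so Step~4 applies.

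An active cell that meets $\{z\ge\delta\}$ has $\delta_Q$ comparable to $\delta$. By bounded overlap and \eqref{dense},
\begin{align*}
\sum_{Q\text{ active}}U_Q^2\delta_Q&\lesssim\int_{r<2r_0}\frac{U^2}\delta\dd x'+\sum_{Q\text{ dense}}U_Q^2\delta_Q\\
&\lesssim N^{\theta_0}\int_0^{2r_0}\ell^{-2\alpha-d}\,r\dd r+C_\eps N^\kappa\sup_\mg U^{2+\gamma\kappa}\delta^{1+\nu}.
\end{align*}
We have $\kappa-\theta_0(1+\nu)=\theta_0$. Since $d\ge d_*$, we also have $d(1+\nu)-\alpha(2+\gamma\kappa)\ge2-2\alpha-d$. Using $\ell\ge\max\{r,h^{1/(1+\alpha)}\}$ we conclude that
\begin{equation}\label{count}
\sum_{Q\text{ active}}U_Q^2\delta_Q\le C_\eps N^{\theta_0}h^{-\beta}.
\end{equation}
On $\mt^\pm$ we have $|\nabla\bw|\lesssim U/z$, and $\int_QU^2z^{-2}\lesssim U_Q^2\delta_Q$. So \eqref{count} and Step~2 give the second bound in \eqref{w1}.

\emph{Step 6: the inertial term.} By \eqref{frame}, \eqref{plug1} and \eqref{WQ}, on $\mt^\pm$ we have
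\[
|D_t\bw|\lesssim|\dot h|\frac U\psi+|\bv|\frac Uz+U\sum_Q|\dot b_Q|\mathbf 1_Q .
\]
Let $Q$ be active and light. By \eqref{light},
\[
\int_Q\rho|\bu||\bv|\frac Uz\dd x\lesssim\eps\|\bu\|_{L^6(Q)}\|\bv\|_{L^6(Q)}.
\]
The first term of \eqref{bdot} contributes at most a constant times
\[
U_Q\|\bu\|_{L^6(Q)}\frac{\|\rho\zeta_Q^5\|_{6/5}^2\|\bv\|_{L^6(Q^*)}}{\delta_QM_Q^*}\lesssim\eps\|\bu\|_{L^6(Q)}\|\bv\|_{L^6(Q^*)}.
\]
Next, $\|\bu\|_{L^6(Q)}\lesssim\|\bv\|_{L^6(Q)}+|\dot h|\delta_Q^{1/2}$. Sobolev's inequality on $Q^*$ and \eqref{hardy} give
\[
\sum_Q\|\bv\|_{L^6(Q^*)}^2\lesssim\int_\mg\Big(|\nabla\bu|^2+\frac{|\bv|^2}{z^2}\Big)\dd x\lesssim D .
\]
By \eqref{count}, the sum of all these contributions is therefore at most $C\eps D+C_\eps N^{\theta_0}h^{-\beta}\dot h^2$.

The remaining terms containing $\dot h$ include $\dot h\,\del_h\bw^0$ outside $\mt^\pm$ and the second term of \eqref{bdot}. By \eqref{hardy} and \eqref{Uq}, all of them are bounded by a constant times
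\[
|\dot h|\int_\mg\rho|\bu|\frac U\psi\dd x+|\dot h|\int_\mf\rho|\bu|\dd x\lesssim|\dot h|\,\|\rho\|_\gamma\sqrt D\lesssim\eps D+\eps^{-1}N^{2/\gamma}\dot h^2 .
\]
Altogether,
\[
\Big|\int_\mf\rho\bu\cdot D_t\bw\dd x\Big|\le C\eps D+C_\eps N^\theta h^{-\beta}\dot h^2+\int_\mf\rho\,|\bu\otimes\bu:\nabla\bw^0|\dd x .
\]
In the last integral we use \eqref{plug2}. By \eqref{vertical}, the part of $\int_\mg\rho|\bu|^2/\psi$ where $\psi\le h_c(N)$ is at most $C\eps D$. The rest is at most $2K/\max\{h,h_c(N)\}$. This proves \eqref{w2}. Alternatively, \eqref{plug1}, \eqref{hardy} and \eqref{vertical} bound the last integral by $CN^{1/\gamma}D$, which proves \eqref{w3}.
\end{proof}

\subsection{Estimates near the collision -- Proof of Theorem \ref{thm1}}

We show that $Y$ can double only a bounded number of times. Constants may now depend on $E_0$ and $v_0$. All times lie in $[0,T_1)$, where $T_1=\min\{T_*,T_0+1\}$, and $m\ge1$.

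\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $\omega\in(0,1/2)$ and put $c=\frac{1-\omega}{2(1+\omega)}$. In case (i) we take $\omega$ so small that
\begin{equation}\label{race}
c>\frac1{\gamma-3},
\end{equation}
which is possible since $\gamma>5$. Let $L(\xi)=\int_0^\xi\max\{y,1\}^{-1}\dd y$. Then $0\le L(\xi)\le\xi$, and $L(a\xi)\le L(\xi)+\log a$ for $a\ge1$.

\emph{Step 1: one doubling.} Let $h_*>0$, and consider an interval $[s,\tau]$ on which
\begin{equation}\label{boot}
V<0,\qquad|\dot h-V|\le\omega|\dot h|,\qquad h\le2h_*,\qquad Y\le N .
\end{equation}
There $h$ decreases, $\dot h$ is bounded, and $|V|\le(1+\omega)|\dot h|$. Take $\bw$ from Proposition~\ref{prop:w}. The pressure does not contribute to $R$, and the viscous term is at most $\eps D+C\eps^{-1}\|\nabla\bw\|_2^2$. Using \eqref{Ibound}, \eqref{w1} and \eqref{w2}, we get $|I|\le CN^\theta$ and
\begin{equation}\label{Rbound}
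|R|\le C\eps D+\Big(\frac2{\max\{h,h_c(N)\}}+\frac C{h^{1/(1+\alpha)}}\Big)Y+C_\eps N^\theta h^{-\beta}.
\end{equation}
We integrate the second identity in \eqref{ode}. We have $\mu\int_s^\tau D\le N$. Since $h$ is monotone,
\[
\int_s^\tau|V|h^{-\beta}\dd t\le C,\qquad\int_s^\tau|V|h^{-1/(1+\alpha)}\dd t\le Ch_*^{\alpha/(1+\alpha)}.
\]
Hence, for $t\in[s,\tau]$,
\[
Y(t)\le Y(s)+C\big(\eps+h_*^{\alpha/(1+\alpha)}\big)N+C_\eps N^\theta+2(1+\omega)\int_s^t\frac{|\dot h|\,Y}{\max\{h,h_c(N)\}} .
\]
Fix $\eps$ and $h_*$ small, and then $N_*\ge1$ large, so that the two middle terms add up to at most $(2^\omega-1)N/2$ whenever $N\ge N_*$. These choices do not depend on $h_0$ or $m$. Gronwall's lemma now shows the following: if \eqref{boot} holds with $N\ge N_*$, $Y(s)=N/2$ and $Y(\tau)=N$, then
\begin{equation}\label{double}
L\Big(\frac{h(s)}{h_c(N)}\Big)-L\Big(\frac{h(\tau)}{h_c(N)}\Big)\ge c\log2 .
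\end{equation}

\emph{Step 2: the beginning of the fall.} Let $\underline h=\frac14\min\{h_0,h_*\}$, and let $C_0,C_1$ be the constants of Lemma~\ref{lem:far}. We choose a height $h_1<h_0$ and a level $N_0\ge N_*$, and we define $t_1>0$ by $H(t_1)=h_1$.
\begin{itemize}
\item In case (i), let $h_1=2\underline h$. Choose $N_0$ larger than $C_0e^{C_1T_0}$ for all $|V_0|\le v_0$.
\item In case (ii), let $N_0=\max\{N_*,3C_0\}$, which does not depend on $h_0$. The smallness condition on $h_0$ is
\begin{equation}\label{smallh}
h_0\le h_*,\qquad2h_0<c\log2\cdot h_c(2N_0).
\end{equation}
Since $V_0\le0$, we have $t_1\le\sqrt{2(h_0-h_1)/g}$. Take $h_1\in[2\underline h,h_0)$ so close to $h_0$ that $C_1t_1\le1$.
\end{itemize}
In both cases $H\ge h_1\ge2\underline h$ on $[0,t_1]$. As long as $t\le t_1$ and $h\ge\underline h$, Lemma~\ref{lem:far} gives $Y<N_0$. Then \eqref{EY} gives $|h-H|\le t_1\sqrt{2N_0/m}$, which is at most $\underline h/2$ for large $m$. By continuity,
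\[
t_1<T_*,\qquad h\ge\underline h\ \text{ and }\ Y<N_0\ \text{ on }[0,t_1],\qquad h(t_1)\le2h_1\le2\min\{h_0,h_*\}.
\]
For $t\ge t_1$ we have $V\le-v_1$, where $v_1=\sqrt{2g(h_0-h_1)}>0$.

\emph{Step 3: the number of doublings.} In case (i), use \eqref{race} to choose an integer $n$ with
\[
n\Big(c-\frac1{\gamma-3}\Big)\log2>L\Big(\frac{2h_*}{h_c(N_0)}\Big).
\]
In case (ii), let $n=1$. Put $N_k=2^kN_0$, and take $m$ so large that $\sqrt{2N_n/m}\le\omega v_1/2$. By \eqref{EY}, the first three conditions in \eqref{boot} then hold for $t\ge t_1$ as long as $Y\le N_n$.

Suppose that $Y$ reaches the value $N_n$ before $T_1$. For $0\le k\le n$ let $s_k>t_1$ be the first time at which $Y=N_k$. Then \eqref{double} applies on $[s_k,s_{k+1}]$ with $N=N_{k+1}$.

In case (ii), the left-hand side of \eqref{double} for $k=0$ is at most $2h_0/h_c(2N_0)$. This contradicts \eqref{smallh}.

In case (i), put $L_k=L(h(s_k)/h_c(N_k))$. Since $h_c(N_k)/h_c(N_{k+1})=2^{1/(\gamma-3)}$, we find
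\[
L_{k+1}\le L\Big(\frac{h(s_k)}{h_c(N_{k+1})}\Big)-c\log2\le L_k-\Big(c-\frac1{\gamma-3}\Big)\log2 .
\]
Hence $L_n<0$, which is impossible.

Thus in both cases $Y<N_n$ on $[0,T_1)$, and $N_n$ does not depend on $m$.

\emph{Step 4: conclusion.} In this step constants may also depend on $h_0$. By \eqref{EY} we have $E\le N_n$. On $[t_1,T_1)$ we have $\dot h\le-v_1/2$. So \eqref{Rbound} with $N=N_n$ gives $\int_{t_1}^\tau|R|\dd t\le C$ for every $\tau<T_1$. The first identity in \eqref{ode} and Lemma~\ref{lem:far} now yield $|J|\le C$ on $[0,T_1)$. Consequently
\[
|\dot h-V|+|h-H|\le C/m\qquad\text{on }[0,T_1).
\]
Since $h>0$ and $H(T_0+1)\le-g/2$, for large $m$ we must have $T_*<T_0+1$. Letting $t\to T_*$ gives $|H(T_*)|\le C/m$. As $\dot H\le-v_1$ after time $t_1$, this implies $|T_*-T_0|\le C/m$. Finally, since $\int_\Omega\bS(\bu):\nabla\bu\lesssim D$, the bound on $E$ also controls the total dissipation.
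\end{proof}

\subsection{Discussion of the remaining cases}\label{sec:disc}

The restrictions enter as follows. The condition $\gamma>3$ is used in \eqref{vertical} and \eqref{dense}. It guarantees that viscosity dominates inertia at small scales, however the density concentrates.

The condition $\gamma>5$ comes from \eqref{race}. The compression of the gap could, as far as our estimates show, increase the energy like $h^{-2}$. Viscosity absorbs this growth while the energy is small compared with $h^{-(\gamma-3)}$. For $\gamma>5$ the second quantity eventually wins. For $\gamma\le5$ we have to start in this regime, which is the role of \eqref{smallh}.

For $\gamma\ge5$ and $\alpha>1/3$ we may take $d=1+\alpha$ whenever $d_*\le1+\alpha$, which is the case for $\alpha$ close to $1$. Then $\beta=(3\alpha-1)/(1+\alpha)$ is exactly the exponent of the incompressible drag. At $\alpha=1$ this drag is no longer integrable, and the proof breaks down. We do not prove that a ball avoids collision in a compressible fluid, and we do not claim that $\alpha_1$ or $\alpha_2$ is optimal.

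\section{Collision under Archimedes' condition}\label{sec4}

When $\beta=0$ no lower bound for the speed is needed, and we can argue at large times. The convergence to a hydrostatic state in Step~2 below is the classical argument of \cite{FP}, with the test function of \cite{L}. We include the short version that we need.

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that $T_*=\infty$. By \eqref{energy} we have $E\le N$ for
\[
N=1+E_1+\tfrac m2v_0^2+mg\bar h .
\]
In particular $\int_n^{n+1}D\to0$ as $n\to\infty$.

\emph{Step 1: the balance of forces.} Fix $0\le f\in C_c^\infty(0,1)$ with $\int f=1$. Let $\bw_n$ be the field of Proposition~\ref{prop:w} on $[n,n+1]$, with $\eps=1$ and $\beta=0$. By \eqref{hardy}, \eqref{w1} and \eqref{w3},
\[
|m\dot h+I|\le C\sqrt D,\qquad\Big|R+g\int_\mf\rho\,\bw_n\cdot\be_3\dd x\Big|\le C(D+\sqrt D),
\]
where $C$ depends on $m$ and $N$ but not on $n$. The first identity in \eqref{ode} reads $(m\dot h+I)'=R-mg$. Testing it with $f(t-n)$ gives
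\begin{equation}\label{balance}
m=-\lim_{n\to\infty}\int_n^{n+1}f(t-n)\int_{\mf(t)}\rho\,\bw_n\cdot\be_3\dd x\dd t .
\end{equation}
By \eqref{w1}, the right-hand side is at most $CN^{1/\gamma}\le C'(1+m)^{1/\gamma}$, with $C'$ depending only on $E_0$ and $v_0$. This is impossible for large $m$, which proves (a).

\emph{Step 2: convergence of the density.} For $t\in[0,1]$ let $\rho_n(t)=(\rho\mathbf 1_\mf)(n+t)$ and $\bu_n(t)=\bu(n+t)$. This pair solves the continuity equation, and $\rho_n\bu_n\to0$ in $L^2((0,1)\times\Omega)$. Along a subsequence, the following limits therefore exist:
\begin{itemize}
\item $h(n+\cdot)\to h_\infty\in[0,\bar h]$ uniformly;
\item $\rho_n(t)\rightharpoonup\rho_\infty$ in $L^\gamma(\Omega)$ uniformly in $t$, where $\rho_\infty$ is independent of time, vanishes outside $\mf_{h_\infty}$ and has mass $M$;
\item $\int_0^1f\rho_n^\gamma\dd t\rightharpoonup\bar p$ in the sense of measures.
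\end{itemize}
Passing to the limit in \eqref{weak} gives $\nabla\bar p=-g\rho_\infty\be_3$ in $\mf_{h_\infty}$. Hence $\bar p\in W^{1,\gamma}_{\rm loc}(\mf_{h_\infty})$ is continuous. By convexity $\rho_\infty^\gamma\le\bar p$, so $\rho_\infty$ is locally bounded in $\mf_{h_\infty}$.

Let $0\le\xi\in C_c^\infty(\mf_{h_\infty})$, and let $(j_k)$ be nonnegative mollifiers in space. For large $n$ we test the time-shifted equation \eqref{weak} with
\[
f\xi\,\Phi_{n,k},\qquad\Phi_{n,k}=\nabla\Delta^{-1}\big[j_k*(\xi(\rho_n-\rho_\infty))\big].
\]
On $\Omega$, and uniformly in $k$, the field $\Phi_{n,k}$ has three properties:
\begin{itemize}
\item it is bounded in $L^\infty(0,1;W^{1,\gamma})$, by the Calder\'on--Zygmund inequality;
\item it tends to zero uniformly as $n\to\infty$, because $W^{1,\gamma}$ embeds compactly in $C(\overline\Omega)$;
\item $\|\del_t\Phi_{n,k}\|_2\le C\|\rho_n\bu_n\|_2$, by the continuity equation.
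\end{itemize}
Since $2/\gamma+1/3\le1$, the convective term is at most $C\int_n^{n+1}D$. So every term other than $\iint f\xi\rho_n^\gamma\div\Phi_{n,k}$ tends to zero as $n\to\infty$, uniformly in $k$. The function $\div\Phi_{n,k}$ is bounded from below, so Fatou's lemma applies as $k\to\infty$. We obtain
\[
\limsup_{n\to\infty}\int_0^1\!\!\int f\xi^2\rho_n^\gamma(\rho_n-\rho_\infty)\dd x\dd t\le0 .
\]
With $\rho_\infty^\gamma$ in place of $\rho_n^\gamma$ the integral tends to zero by weak convergence. Since $(a^\gamma-b^\gamma)(a-b)\ge|a-b|^{\gamma+1}$ for $a,b\ge0$, it follows that
\[
\int_0^1\!\!\int f\xi^2|\rho_n-\rho_\infty|^{\gamma+1}\dd x\dd t\to0 .
\]
Thus $\bar p=\rho_\infty^\gamma$ in $\mf_{h_\infty}$. By the uniform bound in $L^\gamma$ we also have $\int_0^1f\|\rho_n-\rho_\infty\|_{L^2(\Omega)}\dd t\to0$.

\emph{Step 3: identification of the limit.} Assume (b), and write $\bar\rho=\bar\rho_{h_\infty}$. The function $\rho_\infty$ is continuous in $\mf_{h_\infty}$ and satisfies $\nabla\rho_\infty^\gamma=-g\rho_\infty\be_3$ there. On each component of $\{\rho_\infty>0\}$ we thus have $\rho_\infty^{\gamma-1}=c'-\frac{\gamma-1}\gamma gx_3$ for some constant $c'$.

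Suppose that $\rho_\infty$ vanishes somewhere in the connected set $\mf_{h_\infty}$. Then each component has a boundary point in $\mf_{h_\infty}$, at which $c'=\frac{\gamma-1}\gamma gx_3<c_{h_\infty}$. So $\rho_\infty<\bar\rho$ everywhere, although both have mass $M$. Therefore $\rho_\infty$ is positive, and the equality of the masses gives $\rho_\infty=\bar\rho$ in $\mf_{h_\infty}$.

By Step~2 and \eqref{w1}, we may now replace $\rho$ by $\bar\rho$ in \eqref{balance}. The field $\bar\rho\,\be_3$ is a gradient on $\Omega$, while $\bw_n$ is solenoidal with compact support. Hence
\[
-\int_{\mf(t)}\bar\rho\,\bw_n\cdot\be_3\dd x=\int_{\ms(t)}\bar\rho\dd x .
\]
So \eqref{balance} gives $m=\int_{\ms_{h_\infty}}\bar\rho_{h_\infty}\dd x$, which contradicts (b).
\end{proof}

\end{document}
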